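\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,bm,enumitem,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}
\renewcommand{\O}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\la}{\lambda}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\bnu}{\bm{\nu}}
\newcommand{\bde}{\bm{\delta}}
\newcommand{\Sch}{\mathbf{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\col}{col}
\renewcommand{\arraystretch}{1.35}

\begin{document}

\title{Stable branching rules for classical groups\\ via Gram matrices}
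\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be $\O_k$, $\GL_k$, or $\Sp_{2k}$, and let $M\subseteq K$ be a block diagonal product of groups of the same type. Colarusso, Erickson, Frohmader, and Willenbring used Howe duality to write the stable branching multiplicities from $K$ to $M$ as sums of Littlewood--Richardson coefficients. We give a short proof from the first fundamental theorem of invariant theory and Weyl's construction of the irreducible representations. It treats the three groups together, and it needs no Howe duality, no theorem on separation of variables, and no character formula for $K$. The stable range comes from one inequality between column lengths, and it is wider than the original one. The same argument proves their tableau rule for the minimal $M$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background from real groups}

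Let $G_\R$ be $\GL(k,\R)$, $\GL(k,\C)$, or $\GL(k,\mathbb H)$. Its maximal compact subgroup $K_\R$ has complexification $K=\O_k$, $\GL_k$, or $\Sp_{2k}$. A decomposition $k=k_1+\cdots+k_r$ into positive integers determines a parabolic subgroup of $G_\R$, which meets $K_\R$ in a group $M_\R$. The complexification of $M_\R$ is
\[
M=K_1\times\cdots\times K_r,\qquad K_i=\O_{k_i},\ \GL_{k_i},\ \text{or }\Sp_{2k_i}.
\]
A degenerate principal series representation attached to this parabolic subgroup is, on restriction to $K_\R$, induced from $M_\R$. By Frobenius reciprocity, its $K_\R$-types are therefore governed by the numbers
\[
b^\la_{\bmu}\coloneqq\dim\Hom_M(W^{\bmu},U^\la).
\]
Here $U^\la$ and $W^{\bmu}=U^{\mu_1}\otimes\cdots\otimes U^{\mu_r}$ are the irreducible rational representations of $K$ and $M$, with labels $\la\in\widehat K$ and $\bmu=(\mu_1,\dots,\mu_r)\in\widehat M=\prod_i\widehat K_i$.

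\subsection*{Overview of results}

Our purpose is to give a simpler proof of the following theorem of Colarusso, Erickson, Frohmader, and Willenbring \cite[Thm.~3.1]{CEFW}. For partitions, $c^\la_{\bmu\bnu}$ denotes the coefficient of the Schur function $s_\la$ in $\prod_i s_{\mu_i}\prod_j s_{\nu_j}$.

\begin{thm}[Stable branching rule]\label{thm:intro1}
Let $\la\in\widehat K$ and $\bmu\in\widehat M$, and put $m=\min_i k_i$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $K=\O_k$ and $2n\le m+1$. If $\la$ and all $\mu_i$ have at most $n$ rows, then $b^\la_{\bmu}=\sum_{\bnu}c^\la_{\bmu\bnu}$, summed over $(r-1)$-tuples of partitions with even rows.
\item Let $K=\GL_k$ and $p+q\le m+1$. If $\la^+$ and all $\mu_i^+$ have at most $p$ rows, and $\la^-$ and all $\mu_i^-$ have at most $q$ rows, then $b^\la_{\bmu}=\sum_{\bnu}c^{\la^+}_{\bmu^+\bnu}\,c^{\la^-}_{\bmu^-\bnu}$, summed over all $(r-1)$-tuples of partitions.
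\item Let $K=\Sp_{2k}$ and $n\le m+1$. If $\la$ and all $\mu_i$ have at most $n$ rows, then $b^\la_{\bmu}=\sum_{\bnu}c^\la_{\bmu\bnu}$, summed over $(r-1)$-tuples of partitions with even columns.
\end{enumerate}
\end{thm}

In \cite{CEFW} the lengths of the $\nu_j$ are also bounded by $n$ or $\min\{p,q\}$. This does not change the sums, because a nonzero term has $\nu_j\subseteq\la$ (resp., $\nu_j\subseteq\la^\pm$). We prove somewhat more in Theorem~\ref{thm:main}: the sums are upper bounds in every rank, and they are exact in a larger range. The other main result of that paper \cite[Thm.~4.2]{CEFW} follows from the same lemma.

\begin{thm}[Branching to the minimal $M$]\label{thm:intro2}
If every $k_i=1$, then for all $\la\in\widehat K$ and $\bde\in\widehat M$, the multiplicity $b^\la_{\bde}$ counts the $K$-tableaux of shape $\la$ and weight $\bde$ \textup(Definition~\ref{def:tableaux}\textup).
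\end{thm}

\subsection*{Unified approach via Gram matrices}

Weyl realized $U^\la$ in the ring of polynomials in several vectors, modulo the entries of their Gram matrix. When the underlying space is split into $r$ blocks, the Gram matrix becomes a sum $G_1+\cdots+G_r$. Setting this sum to zero leaves $r-1$ free matrices, and these account for $\nu_1,\dots,\nu_{r-1}$. What has to be shown is that the covariants of type $\mu_i$ are free over the polynomials in $G_i$. We turn these covariants into invariants by adjoining more vectors. A relation among the invariants has a Young diagram with more rows than the dimension of the block, and in the stable range such a diagram is too tall to contribute.

For $r=2$ the formulas go back to King \cite{King}, Koike \cite{Koike}, and Koike--Terada \cite{KT}. Their Schur function calculations start from character formulas, which are established group by group, and use modification rules in small rank. The proof in \cite{CEFW} follows Howe--Tan--Willenbring \cite{HTW}. It uses Howe duality, seesaw reciprocity, and the fact that the dual highest weight modules are generalized Verma modules. That fact is the source of the stable range. It is quoted in \cite[Lemma~2.3 and Remark~2.4]{CEFW}, and at the edge of the range it rests on the resolutions of Enright--Willenbring \cite{EW} or on Schwarz's classification \cite{Schwarz}; see also \cite{Lavicka}. One can instead show that the null cone is a complete intersection and use its Koszul complex, as Sam--Snowden--Weyman do \cite{SSW}. Lemmas~\ref{lem:relations} and~\ref{lem:covariants} below replace these inputs.

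The ingredients of our proof are old. Passing from covariants to invariants by adjoining variables is a standard device of classical invariant theory \cite{Weyl}, and Lemma~\ref{lem:relations} is a weak form of the second fundamental theorem. Lemma~\ref{lem:covariants} is a module form of Littlewood's restriction rule \cite{Littlewood}. The proof of that rule closest in spirit to ours is Gavarini's \cite{Gavarini}, which studies the kernel of the action of the Brauer algebra on tensors. It is known that Littlewood's hypothesis can be weakened for particular $\mu$ \cite{EW}, so we claim no priority for the wider range. Our contribution is the short route through these ideas.

\section{Preliminaries}

\subsection*{Labels and irreducible representations}

We write $\col_j(\la)$ for the length of the $j$th column of a partition $\la$, and $\ell(\la)=\col_1(\la)$. For $\O_k$ and $\Sp_{2k}$, a \emph{label} is a partition, and an \emph{auxiliary space} is a finite-dimensional complex vector space $E$. For $\GL_k$, both are pairs: $\la=(\la^+,\la^-)$ and $E=(E^+,E^-)$. In that case direct sums are taken componentwise, and $\GL(E)$ means $\GL(E^+)\times\GL(E^-)$. The following table lists the defining representation $V$ and the set $\widehat K$, and it defines the \emph{even} labels and a space $Q(E)$.
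\[
\begin{array}{l|l|l|l|l}
K & V & \la\in\widehat K & \nu\text{ is even} & Q(E)\\ \hline
\O_k & \C^k & \col_1(\la)+\col_2(\la)\le k & \text{all row lengths even} & \Sym^2E\\
\GL_k & \C^k & \ell(\la^+)+\ell(\la^-)\le k & \nu^+=\nu^- & E^+\otimes E^-\\
\Sp_{2k} & \C^{2k} & \ell(\la)\le k & \text{all column lengths even} & \bigwedge^2E
\end{array}
\]
The dual of $U^\la$ is $U^{\la^*}$, where $\la^*=(\la^-,\la^+)$ for $\GL_k$ and $\la^*=\la$ otherwise. All our groups are reductive and act rationally, so passing to invariants or to multiplicity spaces is exact.

\subsection*{Schur functors}

Let $\Sch_\la$ be the Schur functor. Put $F^\la(E)=\Sch_\la E$, or $F^\la(E)=\Sch_{\la^+}E^+\otimes\Sch_{\la^-}E^-$ for $\GL_k$. We say that $E$ \emph{fits} $\la$ if $\dim E=\ell(\la)$ (resp., $\dim E^\pm=\ell(\la^\pm)$). Then $F^\la(E)\ne0$, and $c^\la_{\bmu\bnu}$ is its multiplicity in $\bigotimes_iF^{\mu_i}(E)\otimes\bigotimes_jF^{\nu_j}(E)$. For $\GL_k$ we take this as the definition, so that $c^\la_{\bmu\bnu}=c^{\la^+}_{\bmu^+\bnu^+}c^{\la^-}_{\bmu^-\bnu^-}$.

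We use the identities of Cauchy and Littlewood \cite[Thm.~5.6.7, Cors.~5.7.4 and 5.7.6]{GW}. For vector spaces $Y,Z$ and an auxiliary space $E$, they read
\begin{align}
\Sym(Y\otimes Z)&\cong\bigoplus_\kappa\Sch_\kappa Y\otimes\Sch_\kappa Z,\label{eq:cauchy}\\
A(E)\coloneqq\Sym Q(E)&\cong\bigoplus_{\nu\text{ even}}F^\nu(E).\label{eq:even}
\end{align}
Also, lowering the dimension of the argument of a Schur functor by one removes at most one box from each column \cite[\S I.5]{Macdonald}. Hence if $\Sch_\mu Z$ occurs in the $\GL(Z)$-module $\Sch_\nu(Y\oplus Z)$, then
\begin{equation}\label{eq:columns}
\col_j(\nu)\le\dim Y+\col_j(\mu)\qquad\text{for all }j.
\end{equation}

\subsection*{Gram matrices and traceless tensors}

Put $P_V(E)=\Sym(V\otimes E)$, or $P_V(E)=\Sym(V\otimes E^+\oplus V^*\otimes E^-)$ for $\GL_k$. By \eqref{eq:cauchy},
\begin{equation}\label{eq:P}
P_V(E)\cong\bigoplus_\kappa F^\kappa(V)\otimes F^\kappa(E),
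\end{equation}
where for $\GL_k$ we read $V$ as the pair $(V,V^*)$. After a choice of basis of $E$, this is the ring of polynomials in $\dim E$ vectors of $V^*\cong V$; for $\GL_k$, in $\dim E^+$ covectors and $\dim E^-$ vectors. Their pairings form the \emph{Gram matrix}, which is symmetric, arbitrary, or skew-symmetric in the three cases. Sending the standard basis element $q_{ab}\in Q(E)$ to the $(a,b)$ entry of this matrix defines a $\GL(E)$-equivariant algebra map
\[
\gamma_V\colon A(E)\longrightarrow P_V(E).
\]
Let $H_V(E)=P_V(E)/Q(E)P_V(E)$. This is the cokernel of $Q(E)\otimes P_V(E)\to P_V(E)$. Dividing by $Q(E)$ therefore commutes with taking multiplicity spaces for a reductive subgroup of $K$.

We need two textbook results, neither of which has a stability hypothesis. The \emph{first fundamental theorem} \cite[Thms.~5.2.1 and 5.2.2]{GW} says that
\begin{equation}\label{eq:FFT}
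\gamma_V(A(E))=P_V(E)^K.
\end{equation}
\emph{Weyl's construction} (\cite[\S\S17.3 and 19.5]{FH}; for $\GL_k$, \cite{Koike}) realizes $U^\la$ as the traceless part of $F^\la(V)$, or equivalently as $F^\la(V)$ modulo trace terms. In the form recorded in \cite[\S\S3--5]{SSW}, it says that
\begin{equation}\label{eq:Weyl}
\Hom_{\GL(E)}\bigl(F^\la(E),H_V(E)\bigr)\cong U^\la\qquad\text{if $\la\in\widehat K$ and $F^\la(E)\ne0$.}
\end{equation}
For $\O_k$ this is the definition of the representation labeled $\la$. For the other two groups it can be recovered from \eqref{eq:FFT}; see Remark~\ref{rem:Weyl}.

\section{The stable rule from $K$ to $M$}

\begin{dfn}\label{def:stable}
A pair of labels $(\la,\mu)$ is \emph{$k$-stable} if it satisfies the inequality for its type:
\[
\begin{array}{l|l}
\O & \ell(\la)+\col_2(\mu)\le k\\
\GL & \min\{\ell(\la^+)+\ell(\mu^-),\ \ell(\la^-)+\ell(\mu^+)\}\le k\\
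\Sp & \ell(\la)+\ell(\mu)\le 2k+1
\end{array}
\]
\end{dfn}

\begin{thm}[cf.~Theorem~\ref{thm:intro1}]\label{thm:main}
For all $\la\in\widehat K$ and $\bmu\in\widehat M$,
\[
b^\la_{\bmu}\le\sum_{\bnu}c^\la_{\bmu\bnu},
\]
where $\bnu$ runs over the $(r-1)$-tuples of even labels. Equality holds if $(\la,\mu_i)$ is $k_i$-stable for every $i$.
\end{thm}

\begin{lemma}\label{lem:relations}
If $F^\nu(E)$ occurs in the kernel of $\gamma_V$, then $\nu$ is even, and $\nu$ \textup(resp., each of $\nu^\pm$\textup) has more than $\dim V$ rows.
\end{lemma}

\begin{proof}
Evenness follows from \eqref{eq:even}. Let $f\in A(E)$ be a highest weight vector of weight $\nu$, and put $d=\dim V$. If $\nu$ has at most $d$ rows, then by its weight $f$ involves only the $q_{ab}$ with $a,b\le d$. Every symmetric, arbitrary, or skew-symmetric complex $d\times d$ matrix is a Gram matrix, since it can be written as $X^TX$, $XI$, or $X^TJX$ with $X$ of size $d\times d$ and $J$ the matrix of the symplectic form. Hence $\gamma_V(f)\ne0$.
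\end{proof}

\begin{lemma}\label{lem:covariants}
Let $\la$ be any label, let $E$ fit $\la$, and let $\mu\in\widehat K$. There is a $\GL(E)$-equivariant surjection of $A(E)$-modules
\[
A(E)\otimes F^\mu(E)\longrightarrow\Hom_K\bigl(U^\mu,P_V(E)\bigr),
\]
and it is bijective if $(\la,\mu)$ is $k$-stable.
\end{lemma}

\begin{proof}
Let $D$ be an auxiliary space that fits $\mu^*$. Then $P_V(E\oplus D)=P_V(E)\otimes P_V(D)$ and $Q(E\oplus D)=Q(E)\oplus B\oplus Q(D)$, where $B=E\otimes D$, or $B=E^+\otimes D^-\oplus E^-\otimes D^+$ for $\GL_k$. By \eqref{eq:cauchy}, we have $\Sym B\cong\bigoplus_\kappa F^\kappa(E)\otimes F^{\kappa^*}(D)$.

By \eqref{eq:FFT}, the map $\gamma_V\colon A(E\oplus D)\to P_V(E\oplus D)^K$ is onto. Call its kernel $N$. Dividing by $Q(D)$ gives an exact sequence of $A(E)$-modules, equivariant for $\GL(E)\times\GL(D)$:
\begin{equation}\label{eq:sequence}
N\longrightarrow A(E)\otimes\bigoplus_\kappa F^\kappa(E)\otimes F^{\kappa^*}(D)\longrightarrow\bigl(P_V(E)\otimes H_V(D)\bigr)^K\longrightarrow0.
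\end{equation}
Take the multiplicity space of $F^{\mu^*}(D)$. The middle term becomes $A(E)\otimes F^\mu(E)$. By \eqref{eq:Weyl}, the next term becomes $(P_V(E)\otimes U^{\mu^*})^K=\Hom_K(U^\mu,P_V(E))$. This gives the surjection, and it is injective unless $F^{\mu^*}(D)$ occurs in $N$.

If it does occur in $N$, then it occurs in some $F^\nu(E\oplus D)$ with $\nu$ as in Lemma~\ref{lem:relations}. The evenness of $\nu$ and \eqref{eq:columns} then give
\[
\begin{array}{l|l}
\O_k & k+1\le\col_1(\nu)=\col_2(\nu)\le\ell(\la)+\col_2(\mu)\\
\GL_k & k+1\le\ell(\nu^+)=\ell(\nu^-)\le\min\{\ell(\la^+)+\ell(\mu^-),\ \ell(\la^-)+\ell(\mu^+)\}\\
\Sp_{2k} & 2k+2\le\ell(\nu)\le\ell(\la)+\ell(\mu)
\end{array}
\]
In each case $(\la,\mu)$ is not $k$-stable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E$ fit $\la$, and let $V=V_1\oplus\cdots\oplus V_r$ be the decomposition into blocks. Then $P_V(E)=\bigotimes_iP_{V_i}(E)$, and the Gram matrix for $V$ is the sum of those for the $V_i$. Lemma~\ref{lem:covariants}, applied to each $K_i$, gives a surjection
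\[
\Sym\bigl(Q(E)^{\oplus r}\bigr)\otimes\bigotimes_iF^{\mu_i}(E)\longrightarrow\Hom_M\bigl(W^{\bmu},P_V(E)\bigr).
\]
Under it, the diagonal copy of $Q(E)$ in $Q(E)^{\oplus r}$ acts through $\gamma_V$. The quotient of $Q(E)^{\oplus r}$ by the diagonal is $Q(E)^{\oplus(r-1)}$. Dividing both sides by $Q(E)$ therefore gives a surjection of $\GL(E)$-modules
\[
A(E)^{\otimes(r-1)}\otimes\bigotimes_iF^{\mu_i}(E)\longrightarrow\Hom_M\bigl(W^{\bmu},H_V(E)\bigr).
\]
Both maps are bijective if every $(\la,\mu_i)$ is $k_i$-stable. The multiplicity of $F^\la(E)$ is $\sum_{\bnu}c^\la_{\bmu\bnu}$ on the left, by \eqref{eq:even}, and $b^\la_{\bmu}$ on the right, by \eqref{eq:Weyl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro1}]
We check that $(\la,\mu_i)$ is $k_i$-stable, using only the bound on $\la$ and the fact that $\mu_i\in\widehat K_i$. In (a), the integer $\ell(\la)+\col_2(\mu_i)$ is at most $\frac{k_i+1}{2}+\frac{k_i}{2}$, hence at most $k_i$. In (b), the two integers inside the minimum have sum at most $(k_i+1)+k_i$, so one of them is at most $k_i$. In (c), we have $\ell(\la)+\ell(\mu_i)\le(k_i+1)+k_i$.
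\end{proof}

\begin{rem}\label{rem:Weyl}
The sequence \eqref{eq:sequence} holds for all $E$ and $D$, and it was obtained without \eqref{eq:Weyl}. In fact it proves \eqref{eq:Weyl}. Let $T$ be the left side of \eqref{eq:Weyl}, and take $D=E$, or $D=(E^-,E^+)$ for $\GL_k$. The multiplicity space of $F^{\la^*}(D)$ in $H_V(D)$ is $T$, twisted by inverse transpose for $\GL_k$, so it is isomorphic to $T^*$. By \eqref{eq:sequence}, $(H_V(E)\otimes H_V(D))^K$ is a quotient of the multiplicity-free module $\Sym B$. Hence $\dim\End_KT\le1$, and $T$ is irreducible or zero.

For $\Sp_{2k}$ and $\GL_k$ it remains to identify $T$. The highest weight vector of the summand $\kappa=\la$ in \eqref{eq:P} is a product of corner minors, of $K$-weight $\la$. It is nonzero at the tuple $(e_1^*,\dots,e^*_{\ell(\la)})$, resp.\ $(e_1^*,\dots,e^*_{\ell(\la^+)};\,e_k,\dots,e_{k+1-\ell(\la^-)})$, padded with zeros. Since $\la\in\widehat K$, this tuple has Gram matrix zero. The vector thus survives in $H_V(E)$, and $T$ has highest weight $\la$.
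\end{rem}

\section{The tableau rule from $K$ to the minimal $M$}

Now let every $k_i=1$. Then $\widehat K_i$ is identified with $\{0,1\}$, $\mathbb Z$, or $\mathbb Z_{\ge0}$, and an element of $\widehat M$ is a vector $\bde=(\delta_1,\dots,\delta_k)$. The following tableaux are those of \cite[Def.~4.1]{CEFW}, where the symplectic ones are called ballot tableaux.

\begin{dfn}\label{def:tableaux}
A \emph{$K$-tableau} of weight $\bde$ is an object of the following kind, where each condition is imposed for all $1\le i\le k$.
\begin{enumerate}[label=(\alph*)]
\item For $\O_k$: a semistandard tableau in $1<\cdots<k$. Its first two columns hold at most $i$ entries $\le i$, and the number of $i$'s is congruent to $\delta_i$ modulo $2$.
\item For $\GL_k$: a pair $(T^+,T^-)$ of semistandard tableaux in $1<\cdots<k$. Their first columns together hold at most $i$ entries $\le i$, and the number of $i$'s in $T^+$ minus the number in $T^-$ is $\delta_i$.
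\item For $\Sp_{2k}$: a semistandard tableau in $1<\bar1<\cdots<k<\bar k$. Its first column holds at most $i$ entries $\le\bar\imath$. When the rows are read from right to left, starting at the top, the number of $i$'s minus the number of $\bar\imath$'s stays nonnegative and ends at $\delta_i$.
\end{enumerate}
\end{dfn}

A \emph{layer} of shape $\la/\mu$ and weight $\delta_k$ is a semistandard filling of the skew diagram $\la/\mu$ (a pair of them, for $\GL_k$) by the letter $k$ (and $\bar k$, for $\Sp_{2k}$) that satisfies the last condition above for $i=k$. There is none unless $\mu\subseteq\la$. The column condition for $i$ says exactly that the letters up to $i$ (or $\bar\imath$) fill a shape in $\widehat\O_i$, $\widehat\GL_i$, or $\widehat\Sp_{2i}$.

The one-step rule \eqref{eq:layer} below is classical; see \cite{King,Proctor}. The determinant twist and the final iteration are as in \cite{CEFW}.

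\begin{proof}[Proof of Theorem~\ref{thm:intro2}]
For $k=1$ there is exactly one tableau of each shape $\la\in\widehat K$, and its weight is $\la$. Let $k\ge2$, and let $K'\times K''\subseteq K$ act on $V'\oplus V''$, with parameters $k-1$ and $1$. We claim that for $\mu\in\widehat{K'}$ and $\delta\in\widehat{K''}$,
\begin{equation}\label{eq:layer}
b^\la_{(\mu,\delta)}=\#\{\text{layers of shape $\la/\mu$ and weight $\delta$}\}.
\end{equation}

For $\O_k$ we may assume $\ell(\la)\le k/2$. Indeed, tensoring with the determinant replaces $\col_1(\la)$, $\col_1(\mu)$, $\delta$ by $k-\col_1(\la)$, $k-1-\col_1(\mu)$, $1-\delta$, and fixes the other columns \cite[Ex.~19.23]{FH}. This preserves the left side of \eqref{eq:layer}. The right side is $1$ if the differences $\col_j(\la)-\col_j(\mu)$ all lie in $\{0,1\}$ and have sum congruent to $\delta$, and it is $0$ otherwise. It too is preserved, because the first difference $e$ becomes $1-e$.

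In all three cases $(\la,\mu)$ is now $(k-1)$-stable, by the estimates in the proof of Theorem~\ref{thm:intro1} with $k-1$ in place of $k_i$. Let $E$ fit $\la$. Lemma~\ref{lem:covariants} gives
\[
\Hom_{K'}\bigl(U^\mu,P_V(E)\bigr)\cong F^\mu(E)\otimes A(E)\otimes P_{V''}(E),
\]
where $\gamma_V(q_{ab})$ acts as $q_{ab}+\gamma_{V''}(q_{ab})$. Dividing by these elements eliminates the variables $q_{ab}$ of $A(E)$. Thus $\Hom_{K'}(U^\mu,H_V(E))\cong F^\mu(E)\otimes P_{V''}(E)$ as modules for $K''\times\GL(E)$. By \eqref{eq:Weyl} and \eqref{eq:P},
\[
\Hom_{K'}(U^\mu,U^\la)\cong\bigoplus_\kappa c^\la_{\mu\kappa}\,F^\kappa(V'').
\]
The nonzero $F^\kappa(V'')$ have $\kappa=(a)$ for $\O_1$, $\kappa=((a),(b))$ for $\GL_1$, and $\kappa=(a,b)$ for $\Sp_2=\mathrm{SL}_2$. They are irreducible, with labels $a\bmod2$, $a-b$, and $a-b$. By the Littlewood--Richardson rule \cite[\S I.9]{Macdonald}, $c^\la_{\mu\kappa}$ counts the layers of shape $\la/\mu$ and content $\kappa$. This proves \eqref{eq:layer}.

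Restriction in stages gives $b^\la_{\bde}=\sum_{\mu\in\widehat{K'}}b^\la_{(\mu,\delta_k)}\,b^\mu_{(\delta_1,\dots,\delta_{k-1})}$. A $K$-tableau of shape $\la\in\widehat K$ is the same as a $K'$-tableau of some shape $\mu\in\widehat{K'}$ together with a layer of shape $\la/\mu$. By \eqref{eq:layer}, the numbers of tableaux satisfy the same recursion, and the theorem follows by induction on $k$.
\end{proof}

\section{Special cases of the stable rule}

\begin{ex}
Let $K=\Sp_{2k}$ with $k\ge3$, let $M=(\Sp_2)^k$, and take $\la=(2,1,1)$ and $\bmu$ trivial. This lies outside Theorem~\ref{thm:intro1}, but $(\la,0)$ is $1$-stable. A tuple $\bnu$ contributes exactly when two of its entries are $(1,1)$ and the rest are empty, so Theorem~\ref{thm:main} gives $b^\la_{\bmu}=\binom{k-1}{2}$. Theorem~\ref{thm:intro2} agrees: the tableaux have first column $i,\bar\imath,\bar\jmath$ and second column $j$, with $2\le i<j\le k$.
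\end{ex}

\begin{ex}
None of the bounds in Definition~\ref{def:stable} can be raised by one. Take $(k_1,k_2)=(3,1)$ and $\bmu$ trivial. Let $\la$ be $(2,2)$ for $\O_4$, $((1,1),(1,1))$ for $\GL_4$, and $(1,1,1,1)$ for $\Sp_8$. Then $(\la,0)$ is $3$-stable, and it misses $1$-stability by one. The sum in Theorem~\ref{thm:main} equals $1$ because $\la$ is even. However, there is no layer of shape $\la/0$, so $b^\la_{\bmu}=0$ by \eqref{eq:layer}.
\end{ex}

\end{document}
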